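\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\bibpunct{(}{)}{;}{a}{,}{,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}

\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\OPT}{\mathrm{Opt}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Gquant}{\Gamma_K^{\mathrm{quant}}}
\newcommand{\Grand}{\Gamma_K^{\mathrm{rand}}}
\newcommand{\Gaware}{\Gamma_K^{\mathrm{aware}}}
\DeclareMathOperator*{\argmax}{arg\,max}

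\title{Optimal Robust Quality Disclosure with Few Signals:\\ The Power of Nash Partition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A platform summarizes the quality of a product by one of $K$ public labels, and a monopolist then prices against buyers whose preferences the platform does not know. Agrawal, Feng, and Tang (2026) showed that the best labeling by fixed percentiles has worst-case revenue ratio $1+\Theta(1/K)$ against optimal disclosure.

We solve their minimax problem over \emph{all} policies with $K$ signals. For every $K$, the optimal ratio is exactly
\[
\sec^2\frac{\pi}{4K}=1+\frac{\pi^2}{16K^2}+O(K^{-4}).
\]
It is attained by an explicit monotone partition whose thresholds maximize weighted Nash products computed from the quality prior. Three such labels guarantee more revenue than five percentile labels. Eight guarantee $99\%$ of the optimum, which takes at least $39$ percentile labels. We also show that no policy using only ranks can improve on the order $1/K$. Finally, if the platform may randomize publicly, or even learn the demand side, the optimal ratio becomes $1+(1+o(1))\pi^2/(54K^2)$.
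\end{abstract}

\section{Introduction}

Online marketplaces compress what they know about quality into a handful of tiers or badges. Every extra tier is something buyers must learn to read, so the number of tiers is small. The tiers must also be drawn with little knowledge of what buyers are willing to pay. A platform usually has much better data on the distribution of the quality scores that it computes itself.

\citet{AFT26} proposed a minimax model of this situation. A \emph{disclosure policy} maps the prior distribution of quality to a signaling scheme, without seeing the buyers' valuations or type distribution. The seller posts an optimal price after each signal. The policy is judged by the worst-case ratio between the optimal revenue and its own. Their main theorem finds the best policy among those that cut the prior at $K-1$ fixed quantiles, and its ratio is $1+\Theta(1/K)$. They also show that cutting at fixed quality levels never beats the ratio $2$.

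Both families fix their cuts before seeing the prior, although the model hands the prior to the policy. \citet[Section 2.2]{AFT26} list the class of all policies with at most $K$ signals as an instance of their program, but do not solve it. This leaves two questions.
\begin{quote}
\emph{How much of the optimal revenue can $K$ labels guarantee when demand is unknown? Is the best guarantee achieved by a rule simple enough to write down?}
\end{quote}

\subsection{Our Contributions and Techniques}

\xhdr{The optimal robust policy with $K$ signals}
We show that the best guarantee is exactly a $\cos^2(\pi/4K)$ fraction of the optimal revenue (Theorem~\ref{thm:main}). For a continuous prior $F$, an optimal policy gives quality $\omega$ the score
\begin{equation}\label{eq:score}
\frac{\omega F(\omega)}{\omega F(\omega)+\int_\omega^1 y\dd F(y)}\in[0,1]
\end{equation}
and cuts the scores at the universal levels $\sin^2(r\pi/2K)$, $r=1,\dots,K-1$. We call this a \emph{Nash partition}, because each threshold maximizes a weighted Nash product. Its guarantee is strictly better than that of \citet{AFT26} for every $K\ge2$, and the loss falls from order $1/K$ to order $1/K^2$. The matching lower bound covers every scheme with $K$ signals, including non-monotone and noisy ones.

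\xhdr{Robustness of general Nash partitions}
For arbitrary cut levels $\sin^2t_r$, the ratio is exactly $\max_r\sec^2((t_r-t_{r-1})/2)$ (Theorem~\ref{thm:general}). The guarantee degrades gracefully when the prior is misspecified (Corollary~\ref{cor:misspec}).

\xhdr{What the platform needs to know}
The theorem of \citet{AFT26} is tight within its class, and our gain comes from using the numerical values of quality in addition to ranks. This is unavoidable: every rank-based policy, even a randomized one, has ratio at least $1+1/(6K)$ (Proposition~\ref{prop:rank}). Knowledge of demand is worth much less. It reduces the worst-case loss only by the asymptotic factor $27/8$, and a randomly shifted Nash partition obtains the same reduction without it (Theorem~\ref{thm:random}).

\xhdr{Our techniques}
We start from the reduction of \citet{AFT26} to hinge-shaped revenue functions. A prior then becomes a concave curve in the plane, and a partition becomes an inscribed polygon. The loss on one edge is controlled by the product of two numbers, each obtained by evaluating the supporting line at one endpoint on the other endpoint. At Nash points, Cauchy--Schwarz bounds this product below by a quantity that does not depend on the prior. The hard priors come from polygons circumscribed about a circle.

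\subsection{Related Work}

\xhdr{Quality disclosure}
The closest work is \citet{AFT26}. We take from it the model, the hinge representation (Lemma~\ref{lem:hinge}), and the valuation function used in our lower bounds. The case $K=1$ of Theorem~\ref{thm:main} is also theirs. The optimality of full disclosure in this market is related to \citet{OP01}. Describing signals by convex curves is standard in information design \citep{GK16}.

\xhdr{Coarse information design}
\citet{DKQ16}, \citet{AT19}, \citet{LSZ23} and \citet{HS} study signals or ratings with few values when the objective is known. \citet{W26} characterizes the Blackwell-undominated summaries with a given number of messages, and \citet{KMSW24} show that optimal categorizations can be taken to be convex partitions. We ask for a single summary that is nearly optimal for all demands at once. Losses of order $1/K^2$ are familiar from priority classes and finite menus designed for a known environment \citep{W89,BYZ21}.

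\xhdr{Approximation of convex curves}
Quadratic convergence of polygonal approximations is classical \citep{FBR89}. Multiplicative versions appear in work on convex Pareto sets \citep{DY08,DDY16} and on Banach--Mazur approximation \citep{B14,AFM23}. Once our problem is put in geometric form, the \emph{order} $1/K^2$ is what those results provide. We have not found in that literature the exact value for each $K$, the closed-form vertices, or the constant in Theorem~\ref{thm:random}. Weighted Nash products come from bargaining theory \citep{N50,K77}.

\section{Preliminaries}

\subsection{Basic Model}

\xhdr{Environment}
We use the model of \citet{AFT26}. Quality $\omega\in[0,1]$ has a commonly known prior $F$. A buyer has a private type $\theta\in[0,1]$, drawn from $D$ independently of $\omega$, and values the product at $v(\theta,\omega)$.

\begin{assumption}[Linear valuation]\label{asp}
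The function $v$ is non-negative, non-decreasing in each argument, and affine in $\omega$.
\end{assumption}

\xhdr{Signaling and pricing}
A signaling scheme $\phi$ draws a public signal from a distribution that depends on $\omega$. The seller, who knows $v$ and $D$, then posts a price. A buyer purchases if his posterior expected value is at least the price. Let $\Rev(\phi)$ be the expected revenue under optimal prices, and let $\OPT=\sup_\phi\Rev(\phi)$, with no limit on the number of signals. When the posterior mean is $m$, the seller earns
\[
h(m)=\sup_{\pi_0\ge0}\ \pi_0\cdot\Prob_{\theta\sim D}[v(\theta,m)\ge \pi_0]
=\sup_{\theta'\in[0,1]}\ \Prob_{\theta\sim D}[\theta\ge\theta']\cdot v(\theta',m).
\]
Writing $m_\phi$ for the random posterior mean under $\phi$, define
\[
W(c)=\E[\max\{c,\omega\}],\qquad W_\phi(c)=\E[\max\{c,m_\phi\}].
\]

\begin{lemma}[{\citealp[Lemmas 4.1 and 4.5]{AFT26}}]\label{lem:hinge}
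There is a finite measure $\nu$ on $[0,1]$, depending only on $(v,D)$, such that $h(m)=\int\max\{c,m\}\dd\nu(c)$. Consequently,
\[
\Rev(\phi)=\int W_\phi(c)\dd\nu(c),\qquad \OPT=\int W(c)\dd\nu(c).
\]
\end{lemma}

We recall the reason. The function $h$ is a supremum of non-negative, non-decreasing affine functions, so it is convex with slopes in $[0,h(1)]$. Take $\nu$ of total mass $h(1)$ with $\nu([0,m])=h'_+(m)$ for $m<1$. Full disclosure is optimal by Jensen's inequality.

\subsection{Robust Quality Disclosure Framework}

\begin{definition}[Robust competitive ratio]
A \emph{$K$-signal policy} $\Phi$ maps each prior $F$ to a scheme $\Phi(F)$ with at most $K$ signals. Its \emph{robust competitive ratio} is
\[
\Gamma(\Phi)=\sup_{v,F,D}\frac{\OPT}{\Rev(\Phi(F))},
\]
where $0/0=1$. We write $\Gamma_K$ for the infimum of $\Gamma(\Phi)$ over all $K$-signal policies.
\end{definition}

\xhdr{Partitions}
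Let $x:(0,1)\to[0,1]$ be the left-continuous quantile function of $F$. We write $\omega=x(U)$, where the \emph{rank} $U$ is uniform on $(0,1)$; at atoms of $F$ this amounts to breaking ties at random. The \emph{partition} with thresholds $0=Q_0\le\dots\le Q_K=1$ sends signal $r$ when $U\in(Q_{r-1},Q_r]$. Let
\[
L(u)=\int_u^1x(w)\dd w
\]
be the total quality above rank $u$. If $L(0)=0$, every scheme is optimal, so we assume $L(0)>0$. Then $L$ is concave, non-increasing, positive on $[0,1)$, and zero at $1$.

A \emph{quantile partition} uses the same thresholds for every prior. By \citet[Theorem 3.1]{AFT26}, the best ratio in this class is $\Gquant=1+\gamma$, where $\gamma>0$ is determined by
\begin{equation}\label{eq:aft}
y_0=0,\qquad y_{j+1}=y_j+\gamma(1+\sqrt{y_j})^2,\qquad y_K=1.
\end{equation}
Our policies let the thresholds move with the prior.

\begin{definition}[Nash partition]\label{def:nash}
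Set $Q(0)=0$, $Q(\pi/2)=1$, and
\[
Q(t)=\argmax_{u\in[0,1]}\ u^{\sin^2t}\,L(u)^{\cos^2t}\qquad(0<t<\pi/2).
\]
The \emph{Nash partition} with angles $0=t_0<\dots<t_K=\pi/2$ is the policy that outputs the partition with thresholds $Q(t_0),\dots,Q(t_K)$.
\end{definition}

Lemma~\ref{lem:nash} shows that $Q(t)$ is well defined and non-decreasing in $t$. It also shows that, for continuous priors, the policy cuts the score~\eqref{eq:score} at the levels $\sin^2t_r$.

\section{Robust Nash Partition Disclosure Policy}\label{sec:results}

This section states the results. The proofs are in Section~\ref{sec:analysis}, except for those of the two corollaries, which are in Appendix~\ref{apx:missing}.

\subsection{Optimal Robust Policy with $K$ Signals}

\begin{theorem}[Robust optimal $K$-signal policy]\label{thm:main}
For every integer $K\ge1$:
\begin{enumerate}
\item[(i)] The optimal robust competitive ratio is
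\[
\Gamma_K=\sec^2\frac{\pi}{4K}.
\]
\item[(ii)] It is attained by the Nash partition with angles $t_r=r\pi/(2K)$.
\end{enumerate}
\end{theorem}

With two signals, the rule picks the cut that maximizes the probability of the lower tier times the total quality in the upper tier. For the uniform prior and general $K$, the thresholds are $\sin t_r/\sqrt{1+\cos^2t_r}$. Table~\ref{tab} compares the guarantees.

\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
\toprule
&\multicolumn{2}{c}{Best quantile partition}&\multicolumn{2}{c}{Theorem~\ref{thm:main}}\\
$K$&$\Gquant$&$1/\Gquant$&$\Gamma_K$&$1/\Gamma_K$\\
\midrule
1&2&50.00\%&2&50.00\%\\
2&1.2956&77.18\%&1.1716&85.36\%\\
3&1.1690&85.54\%&1.0718&93.30\%\\
4&1.1178&89.46\%&1.0396&96.19\%\\
5&1.0904&91.71\%&1.0251&97.55\%\\
\bottomrule
\end{tabular}
\caption{Optimal ratios and revenue guarantees. The quantile columns are from \citet{AFT26}.}\label{tab}
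\end{table}

\begin{corollary}[Comparison with quantile partitions]\label{cor:compare}
For every $K\ge2$,
\[
\Gamma_K-1=\tan^2\frac\pi{4K}<\frac{2\ln2-1}{K}\le\Gquant-1.
\]
In particular, eight signals suffice to guarantee $99\%$ of $\OPT$, whereas a quantile partition needs at least $39$.
\end{corollary}

\subsection{Robustness of General Nash Partitions}

\begin{theorem}[Robust competitive ratio]\label{thm:general}
The Nash partition $\Phi$ with angles $0=t_0<\dots<t_K=\pi/2$ satisfies
\[
\Gamma(\Phi)=\max_{1\le r\le K}\ \sec^2\frac{t_r-t_{r-1}}2.
\]
\end{theorem}

Thus only the widest bin matters, with width measured in angle, and equal spacing is the unique optimal choice of angles. The next corollary shows that the prior need not be known exactly.

\begin{corollary}[Misspecified prior]\label{cor:misspec}
Suppose the rank thresholds of Theorem~\ref{thm:main} are computed from an estimated prior whose function $\widehat L$ satisfies $aL\le\widehat L\le bL$ for constants $0<a\le b$. Then the resulting partition $\phi$ of the true prior satisfies $\OPT\le(b/a)\sec^2(\pi/4K)\,\Rev(\phi)$ for all $v$ and $D$.
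\end{corollary}

\subsection{The Roles of Ranks, Randomization and Demand Information}

A \emph{randomized} $K$-signal policy maps $F$ to a lottery over schemes with at most $K$ signals. The scheme is drawn independently of $(\omega,v,D)$ and announced, and revenue is averaged over the draw. Such a policy is \emph{rank-based} if it draws, independently of $F$, measurable functions $f_1,\dots,f_K\ge0$ with sum $1$, and sends signal $r$ with probability $f_r(U)$. Quantile partitions are a special case.

\begin{proposition}[Limit of rank-based policies]\label{prop:rank}
Every rank-based policy with $K$ signals has robust competitive ratio at least $6K/(6K-1)>1+1/(6K)$.
\end{proposition}

Let $\Grand$ be the optimal ratio over all randomized $K$-signal policies. For a platform that also knows $v$ and $D$, the corresponding quantity is
\[
\Gaware=\sup_{v,F,D}\ \inf_{\phi\text{ with at most }K\text{ signals}}\ \frac{\OPT}{\Rev(\phi)}.
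\]
Clearly $\Gaware\le\Grand\le\Gamma_K$.

\begin{theorem}[Randomized and demand-aware policies]\label{thm:random}
As $K\to\infty$, both $\Grand$ and $\Gaware$ equal
\[
1+\frac{\pi^2}{54K^2}+O(K^{-5/2}).
\]
\end{theorem}

Unlike Theorem~\ref{thm:main}, this result is asymptotic. We do not determine these two ratios for each fixed $K\ge2$.

\section{From Robust Quality Disclosure to Inscribed Polygons}\label{sec:analysis}

We first restate the problem in the plane. We then prove the upper bound, construct the hard instances, and finally treat rank-based and randomized policies.

\subsection{Geometric Reduction}

\begin{lemma}[Partitions as polygons]\label{lem:geometry}
For every prior:
\begin{enumerate}
\item[(i)] $W(c)=\max_{u\in[0,1]}\{cu+L(u)\}$ for all $c\ge0$.
\item[(ii)] The partition $\phi$ with thresholds $Q_0,\dots,Q_K$ has $W_\phi(c)=\max_{0\le j\le K}\{cQ_j+L(Q_j)\}$.
\item[(iii)] For every scheme $\phi$ with at most $K$ signals, there is a partition $\phi'$ with $K$ bins such that $W_\phi(c)\le W_{\phi'}(c)$ for all $c$.
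\end{enumerate}
\end{lemma}

\begin{proof}
Since $x$ is non-decreasing, $\int_0^1\max\{c,x(w)\}\dd w$ is obtained by taking $c$ on an initial interval and $x$ on the rest. This gives (i).

Now take any scheme with signals $\sigma\in\{1,\dots,K\}$, numbered in order of posterior mean, and put $Q_j=\Prob[\sigma\le j]$. The same argument gives
\[
W_\phi(c)=\max_{0\le j\le K}\bigl\{cQ_j+\E[\omega\mathbf 1\{\sigma>j\}]\bigr\}.
\]
An event of probability $1-Q_j$ carries total quality at most $L(Q_j)$, with equality for the event $\{U>Q_j\}$. This proves (ii) and (iii).
\end{proof}

The next lemma supplies the demands used in all our lower bounds. The case of one hinge is Example 4.3 of \citet{AFT26}.

\begin{lemma}[Realizing mixtures of hinges]\label{lem:realize}
Let $v(\theta,\omega)=\theta+(1-\theta)\omega$. For any $0<c_1<\dots<c_N<1$ and positive weights $\nu_r$ with sum $1$, some type distribution induces $h(m)=\sum_r\nu_r\max\{c_r,m\}$.
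\end{lemma}

\begin{proof}
The target function equals $\max_{0\le j\le N}(a_j+b_jm)$, where $a_j=\sum_{r>j}\nu_rc_r$ and $b_j=\sum_{r\le j}\nu_r$. The numbers $q_j=a_j+b_j>0$ increase strictly to $q_N=1$, and the numbers $\theta_j=a_j/q_j$ decrease strictly from $1$ to $0$. So there is a distribution on $\{\theta_0,\dots,\theta_N\}$ with $\Prob[\theta\ge\theta_j]=q_j$. It induces $h(m)=\max_jq_jv(\theta_j,m)=\max_j(a_j+b_jm)$.
\end{proof}

\subsection{Upper Bound: Key Steps and Technical Lemmas}

Write $p(u)=(u,L(u))$. For an angle $t$, abbreviate $L_t=L(Q(t))$ and $p_t=p(Q(t))$.

\xhdr{Step 1: Supporting lines at Nash points}
Define the linear functional
\[
\ell_t(u,y)=\sin^2t\,\frac{u}{Q(t)}+\cos^2t\,\frac{y}{L_t},
\]
where a term with coefficient zero is omitted. Thus $\ell_0(u,y)=y/L(0)$ and $\ell_{\pi/2}(u,y)=u$. For $u\in(0,1)$, define the angle $\tau(u)\in[0,\pi/2)$ by
\[
\tan^2\tau(u)=\frac{u\,x(u)}{L(u)}.
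\]
For a continuous prior, $\sin^2\tau(u)$ is the score~\eqref{eq:score} of the quality $x(u)$.

\begin{lemma}[Nash points]\label{lem:nash}
For $0<t<\pi/2$, the maximizer $Q(t)$ is unique and lies in $(0,1)$, and for $u\in(0,1)$,
\begin{equation}\label{eq:galois}
u\le Q(t)\iff\tau(u)\le t.
\end{equation}
In particular, $Q$ is non-decreasing. Moreover, for all $t\in[0,\pi/2]$ and $u\in[0,1]$, we have $\ell_t(p_t)=1$ and $0\le\ell_t(p(u))\le1$.
\end{lemma}

\begin{proof}
Let $0<t<\pi/2$. The function $\tan^2t\,\ln u+\ln L(u)$ is strictly concave on $(0,1)$ and tends to $-\infty$ at both ends, so it has a unique maximizer. Its left derivative at $u$ is $(\tan^2t-\tan^2\tau(u))/u$. This is non-negative exactly when $u\le Q(t)$, which proves~\eqref{eq:galois}.

By concavity of $L$, the segment from $p_t$ to $p(u)$ lies on or below the graph of $L$. So the function $(w,y)\mapsto\sin^2t\ln w+\cos^2t\ln y$ is maximized on this segment at $p_t$. Its derivative at $p_t$ in the direction $p(u)-p_t$ equals $\ell_t(p(u))-1$, which is therefore at most $0$. The remaining claims, and the cases $t\in\{0,\pi/2\}$, are immediate.
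\end{proof}

\xhdr{Step 2: An inequality that does not depend on the prior}

\begin{lemma}[Product inequality]\label{lem:product}
For $0\le s<t\le\pi/2$, we have $\ell_s(p_t)\,\ell_t(p_s)\ge\cos^2(t-s)$.
\end{lemma}

\begin{proof}
If $0<s<t<\pi/2$, Cauchy--Schwarz gives
\[
\Bigl(\sin^2s\,\frac{Q(t)}{Q(s)}+\cos^2s\,\frac{L_t}{L_s}\Bigr)
\Bigl(\sin^2t\,\frac{Q(s)}{Q(t)}+\cos^2t\,\frac{L_s}{L_t}\Bigr)
\ge(\sin s\sin t+\cos s\cos t)^2.
\]
If $s=0$ and $t<\pi/2$, the product is $\frac{L_t}{L(0)}\cdot\cos^2t\,\frac{L(0)}{L_t}=\cos^2t$. If $s>0$ and $t=\pi/2$, it is $\frac{\sin^2s}{Q(s)}\cdot Q(s)=\sin^2s$. If $s=0$ and $t=\pi/2$, the right-hand side is zero.
\end{proof}

\xhdr{Step 3: The loss in one bin}

\begin{lemma}[One-bin bound]\label{lem:bin}
Let $0\le s<t\le\pi/2$, $u\in[Q(s),Q(t)]$ and $c\ge0$. Then
\[
cu+L(u)\le\sec^2\frac{t-s}{2}\cdot\max\{cQ(s)+L_s,\ cQ(t)+L_t\}.
\]
\end{lemma}

\begin{proof}
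We may assume $Q(s)<Q(t)$. Then $Q(t)L_s-Q(s)L_t>0$, and $p(u)=\lambda p_s+\lambda'p_t$ with
\[
\lambda=\frac{Q(t)L(u)-uL_t}{Q(t)L_s-Q(s)L_t}\ge0,\qquad
\lambda'=\frac{uL_s-Q(s)L(u)}{Q(t)L_s-Q(s)L_t}\ge0.
\]
It suffices to show $\lambda+\lambda'\le\sec^2((t-s)/2)$. Put $a=\ell_s(p_t)$ and $b=\ell_t(p_s)$, both in $[0,1]$. Applying $\ell_s$ and $\ell_t$ to $p(u)$ gives
\[
\lambda+a\lambda'\le1,\qquad b\lambda+\lambda'\le1.
\]
If $ab=1$, then $a=1$ and $\lambda+\lambda'\le1$. Otherwise, multiply the two inequalities by $1-b$ and $1-a$, respectively, and add:
\[
(1-ab)(\lambda+\lambda')\le2-a-b\le2(1-\sqrt{ab}).
\]
By Lemma~\ref{lem:product},
\[
\lambda+\lambda'\le\frac2{1+\sqrt{ab}}\le\frac2{1+\cos(t-s)}=\sec^2\frac{t-s}2.\qedhere
\]
\end{proof}

\subsection{Matching Lower Bound and Proofs of Theorems~\ref{thm:main} and~\ref{thm:general}}

Let $e(t)=(\sin t,\cos t)$. Given angles $0=t_0<\dots<t_N=\pi/2$, put $\mu_r=(t_{r-1}+t_r)/2$ and $\delta_r=(t_r-t_{r-1})/2$ for $1\le r\le N$. Consider the polygon
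\[
P=\{z\in\mathbb R_+^2:\ \ip{z}{e(t_j)}\le1\text{ for }j=0,\dots,N\},
\]
which is circumscribed about the unit quarter circle. Its last edge is vertical, which would correspond to infinite quality. We therefore tilt that edge slightly and rescale.

\begin{lemma}[Polygon prior]\label{lem:prior}
For every sufficiently small $\varepsilon>0$, there is a prior for which the curve $z(u)=(u,L(u)/\varepsilon)$ satisfies:
\begin{enumerate}
\item[(i)] $z(u)\in P$ for all $u\in[0,1]$;
\item[(ii)] $\max_u\ip{z(u)}{e(\mu_r)}\ge\sec\delta_r/(1+\varepsilon)$ for $1\le r\le N$;
\item[(iii)] $z(Q(t_j))=e(t_j)$ for $0\le j\le N$.
\end{enumerate}
Moreover, the numbers $c_r=\varepsilon\tan\mu_r$ lie in $(0,1)$, and
\begin{equation}\label{eq:dictionary}
c_ru+L(u)=\frac{\varepsilon}{\cos\mu_r}\,\ip{z(u)}{e(\mu_r)}.
\end{equation}
\end{lemma}

\begin{proof}
Take $\varepsilon$ so small that $\varepsilon\tan\mu_N<1$ and $\sin t_j+\varepsilon\cos t_j\le1$ for all $j<N$. Define
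\[
L(u)=\min\Bigl\{1-u,\ \ \varepsilon\min_{0\le j<N}\frac{1-u\sin t_j}{\cos t_j}\Bigr\}.
\]
This function is concave and piecewise linear, with slopes in $[-1,0]$, $L(0)=\varepsilon$ and $L(1)=0$. Hence it is the function $L$ of a prior on $[0,1]$, namely the law of $-L'(U)$. A point $(u,y)\in\mathbb R_+^2$ lies on or below the curve $z$ exactly when it belongs to $P$ and $u+\varepsilon y\le1$. Part (i) and~\eqref{eq:dictionary} follow.

For (ii), the point $w=\sec\delta_r\cdot e(\mu_r)$ is in $P$, because $|\mu_r-t_j|\ge\delta_r$ for all $j$. Both coordinates of a point of $P$ are at most $1$. So $w/(1+\varepsilon)$ lies on or below the curve, which gives (ii).

Part (iii) is clear for $j=0$ and $j=N$. For other $j$, the point $e(t_j)$ lies on or below the curve and makes the $j$th constraint of $P$ tight, so it is on the curve. For every $(u,y)\in P$, the weighted AM--GM inequality gives
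\[
\Bigl(\frac u{\sin t_j}\Bigr)^{\sin^2t_j}\Bigl(\frac y{\cos t_j}\Bigr)^{\cos^2t_j}\le u\sin t_j+y\cos t_j\le1.
\]
So $e(t_j)$ maximizes the Nash product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\phi=\Phi(F)$, and let $M$ be the claimed ratio. For each $c$, a maximizer of $cu+L(u)$ lies in one of the intervals $[Q(t_{r-1}),Q(t_r)]$. Lemmas~\ref{lem:geometry} and~\ref{lem:bin} give $W(c)\le M\,W_\phi(c)$. Integrating against $\nu$ gives $\OPT\le M\,\Rev(\phi)$.

Conversely, fix $r$. Take the prior of Lemma~\ref{lem:prior} for the same angles, and realize $h(m)=\max\{c_r,m\}$ by Lemma~\ref{lem:realize}. Then
\[
\frac{\OPT}{\Rev(\phi)}=\frac{\max_u\ip{z(u)}{e(\mu_r)}}{\max_j\ip{e(t_j)}{e(\mu_r)}}\ge\frac{\sec\delta_r}{(1+\varepsilon)\cos\delta_r}.
\]
Let $\varepsilon\to0$ and maximize over $r$.
\end{proof}

To handle arbitrary schemes, we use equally spaced angles $t_j=j\pi/(2N)$. Then every $\delta_r$ equals $\delta=\pi/(4N)$, and $\mu_r=(2r-1)\delta$. Define
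\[
\kappa=\sec\delta-\cos\delta=\sin^2\delta\sec\delta,\qquad d_r(z)=\sec\delta-\ip z{e(\mu_r)}.
\]
The next lemma says that no point of $P$ serves two of the directions $e(\mu_r)$ well.

\begin{lemma}[Separation]\label{lem:separation}
For equally spaced angles and every $z\in P$, we have $d_r(z)\ge0$ for all $r$, and
\[
d_r(z)+d_{r+k}(z)\ge2k\kappa\qquad(1\le r<r+k\le N).
\]
\end{lemma}

\begin{proof}
The direction of a nonzero $z\in P$ is within angle $\delta$ of some $e(t_j)$. Hence $\|z\|\le\sec\delta$, and $d_r(z)\ge0$.

For $k=1$, we have $e(\mu_r)+e(\mu_{r+1})=2\cos\delta\cdot e(t_r)$ and $\ip z{e(t_r)}\le1$, which gives the claim. For $k\ge2$, the vector $e(\mu_r)+e(\mu_{r+k})$ has norm $2\cos k\delta$. Therefore
\[
d_r(z)+d_{r+k}(z)\ge2\sec\delta\,(1-\cos k\delta)\ge2\sec\delta\cdot\frac k2(1-\cos2\delta)=2k\kappa,
\]
where the second inequality uses the convexity of $1-\cos$ on $[0,\pi/2]$.
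\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:general}, the stated policy has ratio $\sec^2(\pi/4K)$. It remains to show that no policy does better.

Take the prior of Lemma~\ref{lem:prior} for equally spaced angles with $N=K$, and let $\phi$ be any scheme with at most $K$ signals. By Lemma~\ref{lem:geometry}(iii), we may assume that $\phi$ is a partition, with thresholds $Q_0,\dots,Q_K$. Put $z_j=z(Q_j)\in P$.

Say that $z_j$ \emph{covers} $r\in\{1,\dots,K\}$ if $d_r(z_j)<\kappa$, that is, if $\ip{z_j}{e(\mu_r)}>\cos\delta$. The points $z_0=(0,1)$ and $z_K=(1,0)$ cover nothing, since $\delta\le\mu_r\le\pi/2-\delta$. By Lemma~\ref{lem:separation}, each of the other $K-1$ points covers at most one index. So some $r$ is not covered. For the demand with $h(m)=\max\{c_r,m\}$, we obtain
\[
\frac{\OPT}{\Rev(\phi)}=\frac{\max_u\ip{z(u)}{e(\mu_r)}}{\max_j\ip{z_j}{e(\mu_r)}}\ge\frac{\sec^2\delta}{1+\varepsilon}.
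\]
Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:rank} and Theorem~\ref{thm:random}}

\begin{proof}[Proof of Proposition~\ref{prop:rank}]
Take $h(m)=\max\{1/2,m\}$. For $s\in(0,1)$, let $F_s$ put mass $s$ on $0$ and mass $1-s$ on $1$, so that $\OPT=1-s/2$. Fix $f_1,\dots,f_K$, and put $w_r=\int_0^1f_r$ and $A_r(s)=\int_0^sf_r$. Signal $r$ carries mass $A_r(s)$ of quality $0$ and mass $w_r-A_r(s)$ of quality $1$. Hence
\[
\OPT-\Rev=\frac12\sum_r\min\{A_r(s),\,w_r-A_r(s)\}.
\]
Since $A_r'=f_r\le1$ almost everywhere,
\[
\int_0^1\min\{A_r,w_r-A_r\}\dd s\ge\int_0^1\min\{A_r,w_r-A_r\}\,A_r'\dd s=\frac{w_r^2}4.
\]
Also $\sum_rw_r^2\ge1/K$. Averaged over uniform $s$, the loss is therefore at least $1/(8K)$, while $\OPT$ averages $3/4$. This remains true after averaging over the draw of the functions $f_r$. So the worst-case ratio is at least $\frac{3/4}{3/4-1/(8K)}=\frac{6K}{6K-1}$.
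\end{proof}

The constant in Theorem~\ref{thm:random} comes from the following elementary inequality.

\begin{lemma}\label{lem:cubic}
If $R>0$ and $\alpha:(0,B)\to\mathbb R_+$ is non-decreasing, then
\[
\int_0^B\alpha(\beta)\,\bigl(R-\alpha(\beta)-\beta\bigr)^+\dd\beta\le\frac{2R^3}{27}.
\]
\end{lemma}

\begin{proof}
The set where $\alpha(\beta)+\beta<R$ is an initial interval, say of length $Z$, and we may assume $Z>0$. Let $\bar\alpha$ be the average of $\alpha$ on it. One factor of the integrand is non-decreasing and the other is non-increasing. By Chebyshev's integral inequality, the integral is at most $Z\bar\alpha(R-\bar\alpha-Z/2)$. The three non-negative numbers $Z/2$, $\bar\alpha$ and $R-\bar\alpha-Z/2$ have sum $R$, so AM--GM bounds this by $2(R/3)^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Since $\Gaware\le\Grand$, it suffices to bound $\Gaware$ from below and $\Grand$ from above. All implied constants are absolute, and $K$ is large.

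\xhdr{Lower bound}
Take the prior of Lemma~\ref{lem:prior} for equally spaced angles with $N=\lceil3K/2\rceil$. Use Lemma~\ref{lem:realize} with the points $c_r$ and weights $\nu_r$ proportional to $\cos\mu_r$. By Lemma~\ref{lem:geometry}(iii), we need only consider partitions. Let $z_0,\dots,z_K\in P$ be the points of one. By~\eqref{eq:dictionary}, for a constant $C>0$,
\[
\OPT\ge\frac{CN\sec\delta}{1+\varepsilon},\qquad
\Rev=C\Bigl(N\sec\delta-\sum_{r=1}^N\min_jd_r(z_j)\Bigr).
\]
Assign each $r$ to a point $z_j$ attaining the minimum. If a point receives $n\ge2$ indices, the largest and smallest differ by at least $n-1$. By Lemma~\ref{lem:separation}, these $n$ indices contribute at least $2(n-1)\kappa$ to the sum. The same bound is trivial for $n\le1$. Adding over the $K+1$ points, the sum is at least $2(N-K-1)\kappa$. Letting $\varepsilon\to0$,
\[
\frac1{\Gaware}\le1-\frac{2(N-K-1)}N\sin^2\frac\pi{4N}=1-\frac{\pi^2}{54K^2}+O(K^{-3}).
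\]

\xhdr{The randomized policy}
Choose $\Delta>0$ with $\pi/(2\Delta)+4/\sqrt\Delta+5=K$, so that $\Delta=\frac\pi{2K}(1+O(K^{-1/2}))$. Put $\eta=\sqrt\Delta$ and $T=\Delta/2$. Let $\phi$ be the Nash partition whose angles are:
\begin{itemize}
\item the points in $[0,\pi/2]$ of a uniformly shifted grid with spacing $\Delta$; and
\item fixed points, endpoints included, that divide each of $[0,\eta]$ and $[\pi/2-\eta,\pi/2]$ into $\lceil2\eta/\Delta\rceil$ equal pieces.
\end{itemize}
There are at most $K$ bins. We show that for every prior and every $c\in[0,1]$,
\begin{equation}\label{eq:goal}
\E\Bigl[1-\frac{W_\phi(c)}{W(c)}\Bigr]\le(1+O(\eta))\,\frac{2\Delta^2}{27}.
\end{equation}
The right-hand side is $\pi^2/(54K^2)+O(K^{-5/2})$, so Lemma~\ref{lem:hinge} then gives the upper bound.

Let $u^*$ maximize $cu+L(u)$. If $c=0$ or $u^*\in\{0,1\}$, there is no loss. Otherwise define $t^*\in(0,\pi/2)$ by $\tan^2t^*=cu^*/L(u^*)$. We have $x(u)\le c$ for $u<u^*$ and $x(u)\ge c$ for $u>u^*$. Hence $\tau(u)<t^*$ for $u<u^*$ and $\tau(u)>t^*$ for $u>u^*$. By~\eqref{eq:galois}, $u^*=Q(t^*)$.

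\xhdr{Case 1: $t^*\notin(\eta,\pi/2-\eta)$}
Then $t^*$ lies in a bin of angular width at most $\Delta/2$. By Lemma~\ref{lem:bin}, the relative loss is at most $\sin^2(\Delta/4)\le\Delta^2/16<2\Delta^2/27$.

\xhdr{Case 2: $t^*\in(\eta,\pi/2-\eta)$}
The grid point nearest to $t^*$ is $t^*+S$, with $S$ uniform on $[-T,T]$. By Lemma~\ref{lem:geometry}, the loss $W(c)-W_\phi(c)$ is at most the integral of $|x(u)-c|$ over the ranks between $u^*$ and $Q(t^*+S)$. By~\eqref{eq:galois} and Fubini's theorem, the left-hand side of~\eqref{eq:goal} is at most
\begin{equation}\label{eq:fubini}
\frac1{\Delta\,W(c)}\int_0^1|x(u)-c|\,\bigl(T-|\tau(u)-t^*|\bigr)^+\dd u.
\end{equation}
Introduce the rescaled deviations
\[
\alpha=\sin t^*\cos t^*\,\frac{|x(u)-c|}c,\qquad\beta=\tan t^*\,\frac{|u-u^*|}{u^*}.
\]
On each side of $u^*$, $\alpha$ is a non-decreasing function of $\beta$. Since $W(c)=cu^*/\sin^2t^*$, the measure $|x(u)-c|\dd u/W(c)$ becomes $\alpha\dd\beta$.

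We claim that for some $\rho=1+O(\eta)$, independent of $F$ and $c$,
\begin{equation}\label{eq:local}
\alpha+\beta\le2\rho\,|\tau(u)-t^*|\qquad\text{whenever }u\ne u^*\text{ and }|\tau(u)-t^*|\le T.
\end{equation}
For such $u$ we have $\tau(u)>0$, hence $x(u)>0$, and
\begin{equation}\label{eq:logs}
\ln\frac{\tan^2\tau(u)}{\tan^2t^*}=\ln\frac{x(u)}c+\ln\frac u{u^*}+\ln\frac{L(u^*)}{L(u)}.
\end{equation}
The derivative of $\ln\tan^2t$ is $4/\sin2t$. Since $\sin2t^*\ge\eta$ and $T=\eta^2/2$, we have $\sin2t=(1+O(\eta))\sin2t^*$ whenever $|t-t^*|\le T$. So the left-hand side of~\eqref{eq:logs} has absolute value
\[
(1+O(\eta))\,\frac{2|\tau(u)-t^*|}{\sin t^*\cos t^*}=O(\eta).
\]
The three terms on the right of~\eqref{eq:logs} have the same weak sign, so each is $O(\eta)$. By monotonicity, $x=(1+O(\eta))c$ throughout the interval between $u^*$ and $u$. Therefore
\[
\frac{|L(u)-L(u^*)|}{L(u^*)}=(1+O(\eta))\tan^2t^*\,\frac{|u-u^*|}{u^*}.
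\]
Using $|\ln y|=(1+O(\eta))|y-1|$ for $y=1+O(\eta)$, the right-hand side of~\eqref{eq:logs} has absolute value
\[
(1+O(\eta))\Bigl(\frac{|x(u)-c|}c+\sec^2t^*\,\frac{|u-u^*|}{u^*}\Bigr)=(1+O(\eta))\,\frac{\alpha+\beta}{\sin t^*\cos t^*}.
\]
Comparing the two sides proves~\eqref{eq:local}.

By~\eqref{eq:local}, $(T-|\tau(u)-t^*|)^+\le(\rho\Delta-\alpha-\beta)^+/(2\rho)$ for all $u\neq u^*$. Apply Lemma~\ref{lem:cubic} with $R=\rho\Delta$ on each side of $u^*$. This bounds~\eqref{eq:fubini} by
\[
\frac1\Delta\cdot2\cdot\frac1{2\rho}\cdot\frac{2(\rho\Delta)^3}{27}=\frac{2\rho^2\Delta^2}{27},
\]
which proves~\eqref{eq:goal}.
\end{proof}

\appendix

\section{Valuations That Are Not Linear in Quality}

\citet[Proposition A.1]{AFT26} extend the ratio $2$ for $K=1$ to valuations of the form $a(\omega)+b(\omega)k(\theta)$. The next result gives a guarantee for every $K$. It covers bounded valuations of that form when $a$ or $b$ is bounded away from zero and the platform knows $a$ and $b$.

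\begin{proposition}
Let $g_0,g_1$ be bounded measurable functions with $g_0>0$, $g_1\ge0$ and $g_1/g_0$ bounded. For every prior there is a $K$-signal scheme $\phi$, depending only on $(F,g_0,g_1)$, such that $\OPT\le\sec^2(\pi/4K)\,\Rev(\phi)$ for every $D$ and every valuation
\[
v(\theta,\omega)=a_0(\theta)g_0(\omega)+a_1(\theta)g_1(\omega)
\]
that is non-decreasing in $\theta$ and has bounded coefficients $a_0,a_1\ge0$.
\end{proposition}

\begin{proof}
Rescale $g_1$ so that $y=g_1(\omega)/g_0(\omega)$ lies in $[0,1]$. Let $\widetilde\E$ denote expectation after reweighting the joint law of quality and signal by $g_0(\omega)/\E[g_0]$. Given a signal $\sigma$, type $\theta$ has expected value $\E[g_0\mid\sigma]\,(a_0(\theta)+a_1(\theta)\widetilde\E[y\mid\sigma])$. Hence every scheme has revenue
\[
\E[g_0]\cdot\widetilde\E\bigl[h(\widetilde\E[y\mid\sigma])\bigr],\qquad\text{where }h(m)=\sup_{\theta'}\Prob[\theta\ge\theta']\,\bigl(a_0(\theta')+a_1(\theta')m\bigr).
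\]
This $h$ is a bounded supremum of non-negative, non-decreasing affine functions, so it has the representation of Lemma~\ref{lem:hinge}. The upper bound in Theorem~\ref{thm:general} uses nothing else about $h$. Apply it, with equally spaced angles, to the reweighted law of $y$.
\end{proof}

\section{Missing Proofs}\label{apx:missing}

\begin{proof}[Proof of Corollary~\ref{cor:compare}]
In~\eqref{eq:aft}, we have $\int_{y_j}^{y_{j+1}}(1+\sqrt y)^{-2}\dd y\le\gamma$, because the integrand is decreasing. Summing over $j$,
\[
K\gamma\ge\int_0^1\frac{\dd y}{(1+\sqrt y)^2}=2\ln2-1>0.386.
\]
The quantity $K\tan^2(\pi/4K)$ decreases in $K$ and equals $6-4\sqrt2<0.344$ at $K=2$. This proves the inequalities. Finally, $\cos^2(\pi/32)>0.99$, whereas $\gamma\le1/99$ forces $K\ge99(2\ln2-1)>38$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:misspec}]
Let $Q_0,\dots,Q_K$ be the thresholds computed from $\widehat L$. Apply Lemma~\ref{lem:bin} to the estimated prior, with $ac$ in place of $c$. For all $u$,
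\[
cu+L(u)\le\frac{acu+\widehat L(u)}a\le\frac{\Gamma_K}a\max_j\{acQ_j+\widehat L(Q_j)\}\le\frac{b\,\Gamma_K}a\max_j\{cQ_j+L(Q_j)\}.
\]
Lemmas~\ref{lem:geometry} and~\ref{lem:hinge} finish the proof.
\end{proof}

\end{document}
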